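\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\T}{\mathcal{T}}
\begin{document}

\title{The glass transition of classical fluids without factorization: a tempering of the mode coupling theory derived from a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mode coupling theory (MCT) places the glass transition too early, and its predictions are known to improve when the vertex is tempered by an adjusted amount. We derive such a tempering from the infinite, wave number dependent hierarchy in which the dynamical factorization is never made. The logarithm of the relaxation time of this hierarchy is given, exactly at strong coupling, by the minimum of a convex problem that involves only the static input of MCT and one function per wave number. The glass line for a prescribed long relaxation time follows with no adjusted parameter. We also prove, at any coupling, that the non-ergodicity parameter of MCT with the vertex divided by $\theta$ bounds the time dependent correlator from below, with an explicit error, until times of order $e^{\theta}$. The results are analytical and concern one-component fluids.
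\end{abstract}

The mode coupling theory predicts dynamical arrest from the static structure of a fluid alone \cite{Gotze}. It describes the scenario well but misplaces it: hard spheres are arrested at a packing fraction $\eta\approx0.52$, while colloids vitrify near $0.58$ \cite{Pusey}. Amokrane, Tchangnwa Nya and Ndjaka \cite{Amokrane} blamed the factorization of the four point correlations. They compensated for it by tempering the vertex, that is, by evaluating it at a lower density or a higher temperature. Their glass lines agree well with simulation. However, the amount of tempering is calibrated on the known hard-sphere transition, with further adjustments for attractive potentials, and only the long-time limit is treated.

The systematic alternative is the generalized MCT (GMCT), which postpones the factorization to the correlator of $N$ density modes \cite{Szamel,Wu,Janssen}. With Percus-Yevick input, it moves the hard-sphere transition from $0.516$ at $N=2$ to about $0.565$ at $N=6$ \cite{Luo}, and calculations have now reached $N=7$ \cite{Cang}. These values do not converge. Mayer, Miyazaki and Reichman \cite{Mayer} solved the version with a single wave number, and found at infinite order no ideal transition but a relaxation time that grows exponentially with the coupling. Cang \cite{Cang} recently proved that the ideal transition also disappears on any finite grid of wave numbers. The glass line of the unfactorized theory must therefore be defined as in experiment, by a relaxation time. To our knowledge, the law obeyed by this time has been found only in schematic models. In this letter, we obtain it for an arbitrary structure factor, and show that the resulting glass line is that of a tempered MCT whose tempering is calculated instead of fitted.

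We consider a Brownian fluid with density $\rho$, structure factor $S(k)$ and direct correlation function $c(k)$, and put $\omega_k=D_0k^2/S(k)$. With $p=|{\bf k}-{\bf q}|$, the MCT functional is
\begin{equation}\label{vertex}
m_k[f]=\frac{\rho S(k)}{16\pi^3k^4}\int d{\bf q}\,\big[{\bf k}\cdot{\bf q}\,c(q)+{\bf k}\cdot({\bf k}-{\bf q})\,c(p)\big]^2S(q)S(p)f_qf_p .
\end{equation}
As in numerical work, the wave numbers are taken on a finite grid, so that $m_k[f]=\sum_{qp}V_{kqp}f_qf_p$ with $V_{kqp}\geq0$. We say that $k$ can split into $(q,p)$ when $V_{kqp}>0$. Two generic properties are assumed. First, $v_k=V_{kkk}>0$, which means that $c(k)\neq0$ at the grid points. Second, any wave number can be produced from any other by successive splittings. The extreme values of $\omega_k$ are denoted by $\omega_\pm$, and $\mu=\max_k\omega_km_k[1]$ is the largest initial value of the memory function.

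GMCT assigns a correlator $\phi_K(t)$, with $\phi_K(0)=1$, to each list $K=(k_1,\dots,k_n)$, the order of the entries being irrelevant. With $\Omega_K=\sum_i\omega_{k_i}$, the equations of refs.\ \cite{Janssen,Luo} read
\begin{equation}\label{gmct}
\dot\phi_K(t)+\Omega_K\phi_K(t)+\Omega_K\int_0^tdt'\,(\T\phi)_K(t-t')\,\dot\phi_K(t')=0,
\end{equation}
\begin{equation}\label{T}
(\T\phi)_K=\sum_{i=1}^n\frac{\omega_{k_i}^2}{\Omega_K^2}\sum_{qp}V_{k_iqp}\,\phi_{K[k_i\to q,p]},
\end{equation}
where $K[k_i\to q,p]$ is the list in which the entry $k_i$ has split into $(q,p)$. The relaxation time is $\tau_K=\int_0^\infty\phi_K\,dt$. The usual density correlator and its relaxation time are $\phi_k$ and $\tau_k$.

We shall compare this infinite system with three equations that have only one unknown per wave number. The first is the tempered MCT,
\begin{equation}\label{tempered}
\frac{f_k}{1-f_k}=\frac{m_k[f]}{\theta}.
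\end{equation}
Let $\Lambda$ be the supremum of the $\theta$ for which it has a solution with all $f_k>0$, and let $f^\theta$ be the largest solution for $\theta<\Lambda$. The original MCT transition is at $\Lambda=1$. The second equation is a differential form of (\ref{tempered}),
\begin{equation}\label{flow}
\frac{d}{db}\,\frac1{h_k}=\frac1{m_k[h]},\qquad h_k(0)=1,
\end{equation}
whose solution stays positive on a maximal interval $0\leq b<B_0$. In the third, the mode coupling term competes with a damping $\alpha(s)\geq0$ common to all wave numbers:
\begin{equation}\label{ode}
\frac{dg_k}{ds}=\omega_k^2\,m_k[g]-2\alpha(s)\,\omega_k\,g_k,\qquad g_k(0)=1 .
\end{equation}
Without damping, $g$ blows up at a finite $s$. We call $\alpha$ admissible if $g$ exists for all $s\geq0$, and define the dimensionless barrier
\begin{equation}\label{B}
B=\inf\Big\{\int_0^\infty\alpha(s)^2\,ds\ :\ \alpha\ \hbox{admissible}\Big\}.
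\end{equation}
If $V$ is multiplied by $\lambda$ at fixed $\omega_k$, the pair $\alpha(s),g(s)$ becomes $\lambda\alpha(\lambda s),g(\lambda s)$, so $B$ is multiplied by $\lambda$. The same holds for $\Lambda$ and $B_0$. The ratio $\kappa=B/\Lambda$ is thus independent of the strength of the coupling. Our results are the following.

\medskip\noindent
{\bf (A)} \emph{For $0<b<B_0$ and all $k$ and $t$,}
\begin{equation}\label{A}
\phi_k(t)\geq h_k(b)-2\sqrt{(1+\mu t)\,e^{-b}},\qquad \mu\tau_k\geq e^{b}h_k(b)-1 .
\end{equation}
\emph{Moreover $B_0\geq2\Lambda$, and $h_k(\theta)\geq f^\theta_k$ for $\theta<\Lambda$.}

\medskip\noindent
{\bf (B)} \emph{One has $0<B<\infty$. Any admissible $\alpha$ with finite cost $E=\int_0^\infty\alpha^2ds$ gives}
\begin{equation}\label{upper}
\tau_k\leq e^{E+1}\Big(\frac4{\omega_k}+3\mu\int_0^\infty m_k[g(s)]\,ds\Big)<\infty .
\end{equation}
\emph{The exponent is exact at strong coupling: for every $k$,}
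\begin{equation}\label{law}
\lim_{\lambda\to\infty}\frac{\ln\tau_k(\lambda V)}{\lambda}=B(V).
\end{equation}
\emph{Consequently $2\Lambda\leq B_0\leq B$, so that $\kappa\geq2$.}

\medskip\noindent
{\bf (C)} \emph{Close the hierarchy at order $N$ by a product of lower correlators containing a factor $\phi_k$, or by an average of such products. Let $\Lambda_N$ be the value of $\Lambda(\lambda V)$ at which arrest sets in as $\lambda$ grows. Then $\Lambda_N\leq N-1$ and $\liminf_{N\to\infty}\Lambda_N/N\geq1/(e\kappa)$.}

\medskip
We first collect some elementary properties of the hierarchy. In terms of $u_K(z)=z\int_0^\infty e^{-zt}\phi_K(t)\,dt$, eq.\ (\ref{gmct}) becomes
\begin{equation}\label{laplace}
\frac{u}{1-u}=\frac z\Omega+\T u .
\end{equation}
It is solved as the limit of the truncations in which $\phi$ vanishes at order $N$. As in MCT \cite{Sjogren}, a memory function that is a positive sum of decaying exponentials produces a correlator of the same kind. The spectral weights of the truncated $\phi_K$ are thus probability distributions with mean rate $\Omega_K$. They converge, because the truncated $u_K(z)$ increase with $N$. In particular, $\phi_K(t)$ is positive and decreasing. From (\ref{T}) one gets the estimate of ref.\ \cite{Cang},
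\begin{equation}\label{cang}
\T1\leq\frac\mu\Omega,\qquad \T^n1\leq\frac{C^n}{n!},\qquad C=\frac\mu{\omega_-}.
\end{equation}
It implies a comparison principle: if $0\leq w<1$ and $w/(1-w)\leq z/\Omega+\T w$, then $w\leq u$. Indeed, $x/(1+x)$ is increasing with slope at most one, so that $(w-u)_+\leq\T(w-u)_+\leq\T^n1\to0$. Iterating $u\leq z/\Omega+\T u$ bounds $u/z$ by the convergent series $\sum_n\T^n\Omega^{-1}$. Dividing (\ref{laplace}) by $z$ and letting $z\to0$ then gives
\begin{equation}\label{series}
\tau=\Omega^{-1}+\T\tau=\sum_{n\geq0}\T^n\Omega^{-1}.
\end{equation}
We shall also use Kamke's comparison theorem for (\ref{ode}), and for (\ref{flow}) in the variables $1/h_k$. It applies because each right-hand side increases with the other components.

To prove (A), take a positive vector $h$ and put $H_K=\prod_ih_{k_i}$, $r_k=h_k/m_k[h]$ and $R_K=\sum_ir_{k_i}$. Since the weights $\omega_{k_i}/\Omega_K$ add up to one, the Cauchy-Schwarz inequality gives
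\begin{equation}\label{CS}
(\T H)_K=H_K\sum_i\frac{(\omega_{k_i}/\Omega_K)^2}{r_{k_i}}\geq\frac{H_K}{R_K}.
\end{equation}
Along the solution of (\ref{flow}), $H_K\leq1$ and $R_K=-d\ln H_K/db$. Fix $b<B_0$ and $0<z<\mu$, and define
\[
\chi(b')=\frac1{1+(\mu/z-1)e^{-b'}},\qquad U_K=\max_{0\leq b'\leq b}\chi(b')H_K(b').
\]
Here $\chi(0)=z/\mu$ and $d\ln\chi/db'=1-\chi$. If $U_K>z/\mu$, the maximum is reached at some $b'>0$, where the derivative is non-negative. At this point $R_K\leq1-\chi\leq1-U_K$. As $U\geq\chi(b')H(b')$ on all lists, (\ref{CS}) yields $(\T U)_K\geq U_K/(1-U_K)$. For $w=U-z/\mu\geq0$, the first inequality in (\ref{cang}) now gives
\[
\frac z{\Omega_K}+(\T w)_K\geq(\T U)_K\geq\frac{w_K}{1-w_K}.
\]
The inequality between the outer members is trivial when $w_K=0$. By comparison, $u_k(z)\geq\chi(b)h_k(b)-z/\mu$. Dividing by $z$ and letting $z\to0$ proves the second bound in (\ref{A}). For the first, note that $u_k(z)\leq zt+\phi_k(t)$ because $\phi_k$ decreases from one, and that $\chi(b)\geq1-\mu e^{-b}/z$. It remains to choose $z=\mu[e^{-b}/(1+\mu t)]^{1/2}$.

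The link with the tempered MCT comes from $x_k=1/f_k^\theta-1$, for which $1/m_k[f^\theta]=x_k/\theta$. Put $\bar h_k=1/(1+ax_k)$, with $a=b/\theta$ for $b\leq\theta$ and $a=\theta/(2\theta-b)$ for $\theta\leq b<2\theta$. Then $\bar h\geq f^\theta/\max(1,a)$, so that
\[
\frac d{db}\,\frac1{\bar h_k}=\max(1,a)^2\,\frac{x_k}\theta\geq\frac1{m_k[\bar h]} .
\]
Hence $h\geq\bar h>0$ for $b<2\theta$. Since $\bar h(\theta)=f^\theta$, this completes the proof of (A).

We turn to (B), starting with the finiteness of the barrier. Let $\Gamma_k(y)=(1+\omega_ky/4)^{-2}$ and $A(y)=\max_k\omega_km_k[\Gamma(y)]/\Gamma_k(y)$. Choose $\alpha=A(y)$, where $dy/ds=2A(y)$ and $y(0)=0$. Then $d\Gamma_k/ds\geq-\alpha\omega_k\Gamma_k$, while the right-hand side of (\ref{ode}) evaluated at $\Gamma$ is at most $-\alpha\omega_k\Gamma_k$. So $g\leq\Gamma$, this damping is admissible, and
\begin{equation}\label{quad}
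B\leq\frac12\int_0^\infty A(y)\,dy .
\end{equation}
The integral converges, since $A=O(y^{-2})$ on a grid \cite{Note}. Next, keeping only the term $v_kg_k^2$ of $m_k[g]$ gives, for any $\alpha$,
\begin{equation}\label{ricc}
\frac{dg_k}{ds}\geq\frac12\omega_k^2v_k\,g_k^2-\frac{2\alpha^2}{v_k}.
\end{equation}
Suppose that $g$ exists up to $s'$, and put $Y(s)=g_k(s)-(2/v_k)\int_s^{s'}\alpha^2$. Once positive, $Y$ obeys $dY/ds\geq\frac12\omega_k^2v_kY^2$. As it does not blow up before $s'$,
\begin{equation}\label{apriori}
g_k(s)\leq\frac2{v_k}\Big[\int_s^{s'}\alpha^2+\frac1{\omega_k^2(s'-s)}\Big].
\end{equation}
For an admissible $\alpha$ of finite cost, let $s'\to\infty$. At $s=0$ this shows that $B\geq v_k/2>0$. It also shows that $g$ is bounded and tends to zero. Integrating (\ref{ricc}) then gives $\int_0^\infty g_k^2\,ds<\infty$, so the integral in (\ref{upper}) is finite.

To obtain (\ref{upper}), let $\tilde\alpha$ be equal to $\mu$ for $s<\mu^{-2}$ and to $\alpha(s-\mu^{-2})$ afterwards. Its cost is $E+1$. The corresponding solution satisfies $\tilde g\leq1$ on the first interval, because $\omega_km_k[1]\leq\mu$, and hence $\tilde g(s)\leq g(s-\mu^{-2})$ afterwards. The function $\Psi_K(s)=\exp(\int_0^s\tilde\alpha^2)\prod_i\tilde g_{k_i}(s)$ obeys
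\[
\frac{d\Psi}{ds}=\Omega^2(\T\Psi-\Psi)+(\Omega-\tilde\alpha)^2\Psi .
\]
For lists with at least two entries, $P=\int_0^\infty\Psi\,ds$ is finite and $\Psi(\infty)=0$. Integrate over $s$, and keep in the last term only the first interval, where $\Psi\geq e^{-2\mu\Omega s}$. With $x=\Omega/\mu$, one finds
\[
\Omega^2(P-\T P)\geq1+\frac{(x-1)^2}{2x}\,(1-e^{-2x})\geq\frac x3 .
\]
The last step is obvious for $x\leq3$, and follows from $(x-1)^2/(2x)\geq x/2-1$ for $x\geq3$. Thus $3\mu P\geq\Omega^{-1}+\T(3\mu P)$, and iteration gives $\tau\leq3\mu P$ on these lists. Inserting this in $\tau_k=1/\omega_k+\sum_{qp}V_{kqp}\tau_{(q,p)}$ and using $m_k[1]\leq\mu/\omega_k$ proves (\ref{upper}). Under $V\to\lambda V$, the cost and $\mu$ are multiplied by $\lambda$, while $\int m_k[g]\,ds$ is unchanged. The upper limit in (\ref{law}) is therefore at most $B$.

For the opposite inequality, we read (\ref{ode}) as the equation for the generating function of a branching process \cite{Athreya}, and use the change of measure familiar from large deviation theory \cite{Dembo}. A history on $[0,s_1]$ starts from a list $K$ at $s=s_1$ and undergoes finitely many splittings as $s$ decreases to zero. Each splitting $k\to(q,p)$ has the weight $\omega_k^2V_{kqp}\,ds$. Let $\int dW_K$ be the weighted sum over histories, and $\Omega(s)$ the total frequency of the current list. The descendants of different entries contribute independent factors, and for any real $\alpha\in L^2(0,s_1)$,
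\begin{equation}\label{tree}
\int dW_K\,e^{-2\int_0^{s_1}\alpha\Omega}=\prod_ig_{k_i}(s_1).
\end{equation}
Indeed, for a single entry, separating the first splitting gives the integral form of (\ref{ode}), and summing generation by generation is its iteration from below. These sums are finite for all $k$ exactly when $g$ exists on $[0,s_1]$: a sum at $s_1$ is at least $\exp(-2\omega_k\int_s^{s_1}\alpha)$ times the sum at $s<s_1$, so it bounds all earlier ones. By H\"older's inequality, (\ref{tree}) also shows that the admissible dampings form a convex set. The problem (\ref{B}) is thus convex.

Now give the histories the factor $e^{-\int\Omega^2}$ instead. Drop this factor after the last splitting, and integrate each earlier waiting time from zero to infinity. Each splitting then gets the factor $\Omega^{-2}$ of (\ref{T}), so that, by (\ref{cang}) and (\ref{series}),
\[
\int dW_K\,e^{-\int_0^{s_1}\Omega^2}\leq\sum_{n\geq0}(\T^n1)_K\leq1+\mu\tau_K .
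\]
Let $\langle\cdot\rangle_K$ be the average with the normalized weight of (\ref{tree}). Writing $-\Omega^2=\alpha^2-2\alpha\Omega-(\Omega-\alpha)^2$ and applying Jensen's inequality, we obtain at any coupling
\begin{equation}\label{lower}
\ln(1+\mu\tau_K)\geq\int_0^{s_1}\alpha^2+\sum_i\ln g_{k_i}(s_1)-\int_0^{s_1}\big\langle(\Omega-\alpha)^2\big\rangle_K\,ds .
\end{equation}

The damping and the list will be chosen so as to make the last term harmless. For $\nu>0$, consider on $L^2(0,s_1)$ the functional
\begin{equation}\label{J}
J[\alpha]=\|\alpha\|^2+\nu\sum_k\ln g_k(s_1)\ \geq\ \|\alpha\|^2-2\nu\sqrt{s_1}\,\|\alpha\|\sum_k\omega_k ,
\end{equation}
with $J=+\infty$ in case of blow-up. The inequality comes from the histories without splitting. $J$ is finite for $\alpha=\mu$, and it is weakly lower semicontinuous by (\ref{tree}) and Fatou's lemma. It therefore has a minimizer $\alpha^*$. For this damping, the solution still exists on $[0,s_1]$ if $g_k(0)=1$ is replaced by a slightly larger value. This change weights each history exponentially in its number $\ell$ of entries at $s=0$. Hence $\ell$ has a finite exponential moment. Since $\Omega(s)\leq\omega_+\ell$, the variance of $\Omega(s)$ is bounded uniformly in $s$, and (\ref{tree}) can be differentiated with respect to $\alpha$. The stationarity of $J$ reads
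\begin{equation}\label{EL}
\alpha^*(s)=\nu\sum_k\langle\Omega(s)\rangle_k\geq0 .
\end{equation}
Apply (\ref{lower}) to the vertex $\lambda V$, with the damping $\lambda\alpha^*(\lambda s)$ on $[0,s_1/\lambda]$, and to a list $K$ containing $\nu\lambda+O(1)$ copies of every wave number. In the rescaled variable $\lambda s$, the histories of the individual entries are independent and their laws do not depend on $\lambda$. By (\ref{EL}), $\Omega$ has mean $\lambda\alpha^*+O(1)$, and its variance is $O(\lambda)$. The last term of (\ref{lower}) is then $O(1)$, the interval having length $s_1/\lambda$. Thus
\begin{equation}\label{lowK}
\ln\big(1+\lambda\mu\,\tau_K(\lambda V)\big)\geq\lambda J[\alpha^*]-O(1).
\end{equation}

Such a list can be produced from a single $k$ at no cost. By our two assumptions, a fixed sequence of splittings leads from $k$ to a list containing every wave number. Each has in $\T$ a weight proportional to $\lambda$, hence larger than one for large $\lambda$. Then perform $\lfloor\nu\lambda\rfloor$ rounds, splitting in each round one copy of every $q$ into $(q,q)$. In round $j$ there are at least $j$ copies of $q$ to choose from, and $O(j)$ entries in all. The total weight of each step is therefore at least $\nu_0\lambda/j$, with $\nu_0>0$ independent of $\lambda$, $\nu$ and $s_1$. For $\nu\leq\nu_0$ all these weights are at least one, and $\tau\geq\T\tau$ gives $\tau_k\geq\tau_K$.

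It remains to compare $J[\alpha^*]$ with $B$. Given $0<\epsilon<1$, we claim that for $s_1$ large enough, every $\alpha\geq0$ that prevents blow-up on $[0,s_1]$ has $\|\alpha\|^2\geq(1-\epsilon)B$. We may suppose that $\|\alpha\|^2\leq B$. Cut the interval into $M$ equal parts and apply (\ref{apriori}) to the one of least cost. At its beginning,
\[
g_k\leq\frac2{v_k}\Big[\frac BM+\frac M{\omega_k^2s_1}\Big]\leq\epsilon
\]
for all $k$, if $M$ and then $s_1$ are chosen large. From there on, $g/\epsilon$ solves (\ref{ode}) with the vertex $\epsilon V$ and initial values at most one. It can be continued for ever at a cost arbitrarily close to $\epsilon B$. Hence $B\leq\|\alpha\|^2+\epsilon B$, as claimed. With this $s_1$, (\ref{J}) gives $\liminf_{\nu\to0}J[\alpha^*]\geq(1-\epsilon)B$. Taking $\lambda\to\infty$ in (\ref{lowK}), then $\nu\to0$ and finally $\epsilon\to0$ proves (\ref{law}). The second bound in (\ref{A}), applied to $\lambda V$, then gives $B_0\leq B$. This completes the proof of (B).

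The finite orders are now easy to locate. Their long-time limits are obtained by direct iteration of $f/(1-f)=\T f$ from $f=1$, and this iteration preserves inequalities. If $\Lambda>\theta=N-1$, the product $F_K=\prod_if^\theta_{k_i}$ satisfies the closure identically. In (\ref{CS}), it gives $R_K=\sum_i(1-f^\theta_{k_i})/\theta\leq1-F_K$ for lists with at most $N-1$ entries. So $\T F\geq F/(1-F)$, the iterates stay above $F$, and the fluid is arrested. Conversely, put $n=N-1$. From $f\leq\T f$ and the factor $f_k$ in the closure, arrest at the vertex $\lambda V$ requires $\lambda^n\max_k(\T^n1)_k\geq1$, where $\T$ refers to $V$. For any $x>0$, (\ref{series}) gives
\[
x^n(\T^n1)_k\leq(n+1)\,\omega_+\,\tau_k(xV).
\]
Using (\ref{upper}) with $x=n/E$, we get $(\T^n1)_k\leq O(n^2)\,(eE/n)^n$. Arrest thus requires $\lambda E\geq(1-o(1))\,n/e$ for every admissible cost $E$, which proves (C). This last condition is of the same type as that of ref.\ \cite{Cang}, with $B$ in place of $C$, and $B\leq C$ by (\ref{cang}) and (\ref{law}). The two bounds together show that GMCT of order $N$ has the transition of a tempered MCT with $\theta$ of order $N$. A relation of this kind was observed numerically at low orders in \cite{Cang}.

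We can now return to the glass line. Let it be defined by $\tau_k=\tau_g$, and put $L=\ln(\tau_g/\tau_0)$, with $\tau_0$ a microscopic time. By (\ref{law}), its equation at large $L$ is
\begin{equation}\label{line}
B(\eta,T)=L\,[1+o(1)],\qquad\hbox{that is,}\qquad \Lambda(\eta,T)=\frac L\kappa\,[1+o(1)] .
\end{equation}
This is the transition line of the tempered MCT (\ref{tempered}) with $\theta=L/\kappa$. The tempering is fixed by the observation time and by a number $\kappa\geq2$ computed from the static structure. The shape of the vertex need not be constant along the line. If the $\omega_k$ and the non-zero $V_{kqp}$ change by factors within $e^{\pm\epsilon}$, then $\T$ changes by factors within $e^{\pm5\epsilon}$. The limit (\ref{law}) is therefore uniform when these quantities range over a compact subset of $(0,\infty)$. Result (A) gives the tempered solution a meaning at finite times as well: $\phi_k(t)$ cannot fall appreciably below $f_k^\theta$ as long as $1+\mu t\ll e^\theta$. On the other side, $\phi_k(t)\leq\tau_k/t$ is controlled by (\ref{upper}).

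As a check, take a single wave number, with $\omega=1$ and $m[f]=Vf^2$. Then $\Lambda=V/4$ and $h=1-b/V$, so $B_0=V$. The damping $\alpha=V/(1+Vs)$ gives $g=1/(1+Vs)$ and has cost $V$. Hence $B=B_0=V$ and $\kappa=4$, in agreement with the solution $\tau\sim e^V/V$ of ref.\ \cite{Mayer}. A case with many wave numbers is the dilute fluid with a deep square well of depth $u_0$ \cite{Bergenholtz}, where $S(k)=1$ and $c(k)$ reduces to the attractive part of the Mayer function. Density and temperature then enter the vertex only through the factor $\lambda=\eta\,(e^{u_0/k_BT}-1)^2$. At fixed well width, $\kappa$ is a constant and $\ln\tau_k$ is asymptotically proportional to $\lambda$. The line (\ref{line}) is then, to leading order, the original MCT line evaluated at an effective temperature,
\begin{equation}
e^{u_0/k_BT^{\rm eff}}-1=\sqrt{\kappa/L}\;\big(e^{u_0/k_BT}-1\big).
\end{equation}
For $L>\kappa$ one has $T^{\rm eff}>T$, the direction of the shift that had to be adjusted for this potential in ref.\ \cite{Amokrane}.

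In conclusion, removing the dynamical factorization at all orders leads to an activated law whose exponent is the minimum (\ref{B}). For the location of the glass, this amounts to a tempering of the MCT vertex that requires no calibration, and an infinite hierarchy is replaced by one differential equation per wave number. These statements have definite limits. The law (\ref{law}) is asymptotic, and at a given state point only the inequalities are established. We have not evaluated $B$ numerically, so we do not claim that (\ref{line}) is closer to simulation than the calibrated lines of ref.\ \cite{Amokrane}. Mixtures are not covered. Finally, the results are exact for GMCT, which still factorizes the static correlations and neglects the off-diagonal dynamic ones, an omission that matters in mean-field liquids \cite{Cang}. Comparing $B(\eta,T)$ with simulated relaxation times would test these remaining approximations independently of any closure.

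\begin{thebibliography}{99}
\bibitem{Note} The bound (\ref{quad}) is finite even for the continuous vertex (\ref{vertex}) with an upper cutoff, for which the constant $C$ of (\ref{cang}) is infinite. Suppose that $S(k)$ is bounded above and below, so that $\omega_k$ is comparable to $k^2$. One of $q$ and $p$ is at least $k/2$, so its factor $\Gamma$ is at most a constant times $\Gamma_k$. The other factor integrates to $O(y^{-3/2})$, whence $A=O(y^{-3/2})$.
\end{thebibliography}

\end{document}
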